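\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Formal oscillatory kernels]{Formal oscillatory kernels of general star products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabegov attached to a star product with separation of variables a family of formal oscillatory integrals (FOIs) $K^{(l)}$ and found their kernels. We remove the assumption of separation of variables. The operators $K^{(l)}$ can be defined for any star product on a Poisson manifold with a formal volume form. For $l\geq 2$ we prove that $K^{(l)}$ is a FOI at every point if and only if the product is natural and an explicit determinant built from its first order term vanishes nowhere. We identify the kernel in all these cases. On a symplectic manifold we give a closed formula for it, which for a Fedosov star product is a Wilson loop of the Abelian connection. We then characterize and classify the Fedosov star products by their kernels.
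\end{abstract}

\maketitle

\section{Introduction}

An integral formula for the composition of symbols produces a star product when it is expanded by the method of stationary phase. Many star products, however, are constructed algebraically, with no integral formula given in advance. One can ask whether such a formula exists at least formally, and what its kernel is. The notion of a formal oscillatory integral (FOI), introduced by Karabegov and Schlichenmaier \cite{KS} and refined by Karabegov \cite{FOI}, makes this question precise.

Let $\star$ be a star product with separation of variables on a pseudo-K\"ahler manifold, with formal Berezin transform $I$ and canonical trace density $\mu$. The main theorem of \cite{FOI} represents the operators
\begin{equation}\label{E:K}
K^{(l)}(f_1,\ldots,f_l)=If_1\star\ldots\star If_l
\end{equation}
by the FOIs
\begin{equation}\label{E:rep}
K^{(l)}(f_1,\ldots,f_l)(x_0)=\int e^{G(x_0,\ldots,x_l)}f_1(x_1)\ldots f_l(x_l)\,\mu^{\otimes l},
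\end{equation}
where $G$ is the cyclic Calabi function of a formal K\"ahler potential. The cases $l=1,2$ go back to \cite{KS}. Both the statement and its proof depend on the complex structure.

In \cite{Osc} Karabegov characterized the FOIs among formal distributions and gave an algorithm that recovers a kernel from its FOI. In \cite{Alg} he observed that Fedosov's star products are given by FOIs and proposed to study their kernels and to use them for a geometric classification of star products. He also expressed the expectation that the Calabi function has an analog for the Berezin--Toeplitz products on general symplectic manifolds.

We extend the theorem of \cite{FOI} to all star products for which a representation (\ref{E:rep}) with $l\geq2$ is possible. For any star product on a Poisson manifold and any formal volume form $\mu$, the identity $\int If\star g\,\mu=\int fg\,\mu$ defines an operator $I$, and hence the operators (\ref{E:K}). For $l\geq 2$ we show that $K^{(l)}$ is a FOI at every point exactly when the product is natural and
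\[
\det(\kappa-\zeta\kappa^t)\neq 0\quad\mbox{whenever }\zeta^{l+1}=1,\ \zeta\neq1,
\]
where $\kappa$ is the tensor of the first order term of the product (Theorem \ref{T:crit}). We then identify $e^G$ as the unique normalized solution of a linear system (Theorem \ref{T:exch}). If $\mu$ is a trace density, the system says that left star multiplication in $x_i$ and right star multiplication in $x_{i+1}$ have the same effect on $e^G$. In this case $G$ is cyclically symmetric, like the Calabi function.

On a symplectic manifold we solve this system in closed form for every natural star product, with the exact normalization that corresponds to the canonical trace density (Theorem \ref{T:sympl}). The theorem of \cite{FOI} follows in a few lines. For a Fedosov star product on an arbitrary symplectic manifold we express $e^G$, to all orders, through the Weyl curvature and the parallel transport along the polygon with vertices $x_0,\ldots,x_l$ (Theorem \ref{T:Fed}). Finally, we prove that a star product is a Fedosov star product if and only if its three-point kernel exists and is constant on degenerate triangles, and we parametrize the Fedosov products themselves, rather than their equivalence classes, by free data read off from this kernel (Theorems \ref{T:char} and \ref{T:class}).

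The idea of writing the kernel of a Weyl-like product as the trace of three reflections is well known. It comes from the parity operator of the flat Weyl calculus \cite{Gr}, and has been developed for symmetric spaces \cite{W}, \cite{BG} and for cotangent bundles \cite{KO}. The work closest to Section \ref{S:Fed} is Karasev's \cite{Ka}. He considers products with $\int f\star g\,\mu=\int fg\,\mu$ on general symplectic manifolds, derives from a family of reflection operators an evolution equation for the kernel with constant initial values on degenerate triangles, and studies its semiclassical solution. We use the same idea of reflections, but we assume neither an operator representation nor that $I=1$.

All our statements about kernels concern full jets at a point. As in \cite{FOI}, a formal integral with a general complex phase is defined up to a sign, which is the choice of a square root of the Hessian determinant.

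\section{Formal oscillatory integrals with parameters}

We write full jets at a point as formal series in coordinates $x$ centered at that point. We give the coordinates, the partial derivatives, and $\nu$ the degrees $1$, $-1$, and $2$. The filtration degree of a series is the degree of its lowest homogeneous component.

Let $\K$ and $\D$ be the algebras of series $\sum_{k\geq k_0}a_k$ in which $a_k$ is a homogeneous element of degree $k$ of $\C[x,\nu^{\pm1}]$ and of $\C[x,\p,\nu^{\pm1}]$, respectively. The algebra $\K$ contains $\F:=\C[[x,\nu]]$. The algebra $\D$ contains the algebra $\Nc$ of natural operators, that is, of power series in $x$, $\nu\p$, and $\nu$. Let $\hat\K\supset\K$ consist of all series $\sum c_{\alpha r}x^\alpha\nu^r$ with $|\alpha|+2r$ bounded below. Then $\D$ acts on $\K$ and on $\hat\K$.

{\it A phase is an element $G\in\nu^{-1}\F$ of nonnegative filtration degree.} Its component of degree zero is $\nu^{-1}Q+c$, where $Q$ is a quadratic form and $c\in\C$. Thus $e^G$ lies in the $\D$-submodule $\K e^{Q/\nu}$ of $\hat\K$.

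\begin{lemma}\label{L:exp}
If $G$ is a phase and $X\in\nu^{-1}\Nc$ has positive filtration degree, then $e^Xe^G=e^{G+H}$, where $H\in\nu^{-1}\F$ has positive filtration degree.
\end{lemma}
\begin{proof}
We have $e^{sX}e^G=e^{G+H(s)}$, where $H(s)=\sum_{j\geq1}s^jH_j$ and $H_j\in\K$ has filtration degree at least $j$. The derivative
\[
\frac{dH}{ds}=e^{-G-H}X\big(e^{G+H}\big)
\]
is obtained by replacing $\nu\p$ in $X$ with $\nu\p+\nu\p(G+H)$ and applying the result to $1$. If $H_1,\ldots,H_j\in\nu^{-1}\F$, then its coefficient at $s^j$, which is $(j+1)H_{j+1}$, lies in $\nu^{-1}\F$. The lemma follows by induction.
\end{proof}

Now let the variables be $l+1$ groups $x_0,\ldots,x_l$ of $n$ coordinates each. Set $u_i=x_i-x_0$ and $u=(u_1,\ldots,u_l)$. Given an invertible symmetric $nl\times nl$ matrix $\Sigma$, choose a square root of its determinant and put
\begin{equation}\label{E:Q}
Q=-\tfrac12\Sigma^{-1}(u,u),\qquad c_\Sigma=(2\pi)^{nl/2}\sqrt{\det\Sigma}.
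\end{equation}
For $P\in\K$ we define
\begin{equation}\label{E:int}
\nu^{-nl/2}\int Pe^{Q/\nu}\,dx_1\ldots dx_l:=c_\Sigma\,\exp\Big(\frac\nu2\Sigma(\p_u,\p_u)\Big)P\,\Big|_{u=0}.
\end{equation}
The right-hand side is a series in $x_0$ and $\nu$, and the operation preserves degrees. The exponential in (\ref{E:int}) conjugates $u$ to $u+\nu\Sigma\p_u$, so the integral of a $u$-derivative is zero. Consequently, one can integrate by parts in $x_1,\ldots,x_l$, and the operators from $\D$ acting in $x_0$ commute with the integral. Integration by parts with the Euler field $u\p_u$ shows that (\ref{E:int}) can be differentiated with respect to $\nu$ under the integral sign. These two rules and the Gaussian leading term are the defining properties of the formal integral in \cite[Sections 2, 4, 5]{FOI}. So at $x_0=0$ our integral of $e^GF$, with $F\in\F$, agrees with the one defined there.

\begin{lemma}\label{L:uniq}
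If $W\in\K e^{Q/\nu}$ and the integral of $WF$ is zero for all polynomials $F(x_1,\ldots,x_l)$, then $W=0$.
\end{lemma}
\begin{proof}
The integral is linear over $\C[x_0,\nu^{\pm1}]$, so the hypothesis holds for all $F\in\C[u,\nu^{\pm1}]$. Suppose that $P\neq0$ is the lowest component of $We^{-Q/\nu}$, and let $u^\alpha$ be a monomial of the highest degree in $u$ occurring in $P$. Take the homogeneous polynomial $F=e^{-Q/\nu}\p_u^\alpha e^{Q/\nu}$. Then the integral of $P\p_u^\alpha e^{Q/\nu}$ is zero, and hence so is the integral of $(\p^\alpha_uP)e^{Q/\nu}$. This is impossible, because $\p_u^\alpha P$ is nonzero and does not depend on $u$.
\end{proof}

A formal $l$-differential operator $C(f_1,\ldots,f_l)=f_1\ldots f_l+O(\nu)$ can be uniquely written on a chart as
\[
C(f_1,\ldots,f_l)(x_0)=e^{Y(x_0,\p_u)}f_1(x_1)\ldots f_l(x_l)\big|_{u=0},
\]
where $Y=\sum_{r\geq1}\nu^rY_r$ and $Y_r(x_0,\xi)$ is a polynomial in $\xi=(\xi_1,\ldots,\xi_l)$.

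{\it The operator $C$ is oscillatory if $\deg_\xi Y_r\leq r+1$ for all $r$.} We then write the quadratic part of $Y_1(p,\xi)$ as $\frac12\Sigma_p(\xi,\xi)$.

By \cite[Proposition 3.1]{Osc}, this means that $C$ gives at each point an oscillatory distribution in the sense of \cite{Osc}, so the condition does not depend on the chart. The main theorem of \cite{Osc} states that the distribution given by $C$ at a point $p$ is a FOI if and only if the above degree bounds hold at $p$ and $\Sigma_p$ is invertible.

\begin{lemma}\label{L:comp}
Compositions of oscillatory polydifferential operators are oscillatory. The inverse of an oscillatory differential operator is oscillatory.
\end{lemma}
\begin{proof}
Let $\Pc$ be the space of series $S=\sum_{r\geq0}\nu^rS_r(x,t)$, where $S_r$ is smooth in $x$ and polynomial of degree at most $r+1$ in any number of auxiliary variables $t$. We claim that $C$ is oscillatory if and only if
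\[
\log C\big(e^{S^1},\ldots,e^{S^l}\big)\in\Pc\quad\mbox{for all }S^1,\ldots,S^l\in\Pc.
\]
For sufficiency take $S^i=\xi_ix$. For necessity, let $S=\sum S^i(x_i)$ and $e^{sY}e^S=e^{S(s)}$, so that $dS(s)/ds=e^{-S(s)}Y(e^{S(s)})$. The term $\nu^rY_r$ contributes to the right-hand side $\nu^r$ times a polynomial of degree at most $r+1$ in the derivatives of $S(s)$. Since $\nu^r$ times a product of at most $r+1$ elements of $\Pc$ lies in $\Pc$, all Taylor coefficients of $S(s)$ lie in $\Pc$ by induction. This proves the claim.

The criterion is stable under composition. If $l=1$, the coefficient of $\log C(e^S)-S$ at $\nu^r$ depends only on $S_0,\ldots,S_{r-1}$. Hence for $S'\in\Pc$ the equation $\log C(e^S)=S'$ can be solved in $\Pc$ recursively, and $C^{-1}$ satisfies the criterion.
\end{proof}

By a formal volume form on an $n$-dimensional manifold we mean a form $\mu$ given locally by $\nu^{-n/2}e^{\chi}dx$, where $\chi$ is a power series in $\nu$ with smooth coefficients. The factor $\nu^{-n/2}$ is included only to match (\ref{E:int}). The next statement is a version of the reconstruction of kernels in \cite{Osc}, with the base point as a parameter.

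\begin{proposition}\label{P:exist}
Let $C$ be oscillatory and let $\Sigma=\Sigma_p$ be invertible. In coordinates centered at $p$ there is a unique $W\in\K e^{Q/\nu}$ such that
\[
C(f_1,\ldots,f_l)(x_0)=\int Wf_1(x_1)\ldots f_l(x_l)\,\mu^{\otimes l}\quad\mbox{for all }f_i\in\F.
\]
Moreover, $W=e^G$ for a phase $G$.
\end{proposition}
\begin{proof}
Write $Y=\frac\nu2\Sigma(\xi,\xi)+Y_+$. The operators $Y_+(x_0,\pm\p_u)$ lie in $\nu^{-1}\Nc$ and have positive filtration degree. By (\ref{E:int}) and integration by parts, the element
\begin{equation}\label{E:W}
W=c_\Sigma^{-1}\,e^{-\chi(x_1)-\ldots-\chi(x_l)}\,e^{Y_+(x_0,-\p_u)}e^{Q/\nu}
\end{equation}
has the required property. It remains to apply Lemmas \ref{L:exp} and \ref{L:uniq}.
\end{proof}

We call $W$ the kernel of $C$ at $p$. The formal oscillatory integral kernel in the terminology of \cite{FOI} is $W(p,x_1,\ldots,x_l)\,\mu^{\otimes l}$.

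\section{Deformation quantization}

Let $f\star g=fg+\sum_{r\geq1}\nu^rC_r(f,g)$ be a star product on a Poisson manifold $M$, with unit $1$ and with $C_1(f,g)-C_1(g,f)=\sqrt{-1}\{f,g\}$. We write $L_fg=f\star g=R_gf$. The product is natural if each $C_r$ has order at most $r$ in each argument. Equivalently, it is an oscillatory bidifferential operator \cite[Theorem 4.1]{Osc}. In this case
\[
C_1(f,g)=\kappa^{ab}\,\p_af\,\p_bg
\]
for a tensor $\kappa$. A natural product respects the filtration and extends to $\K$. We have $L_f,R_f\in\D$ for $f\in\K$, and $L_f,R_f\in\Nc$ for $f\in\F$.

An equivalence from $\star_1$ to $\star_2$ is a formal differential operator $T=1+O(\nu)$ with $T(f\star_1g)=Tf\star_2Tg$. Gutt and Rawnsley \cite{GR} proved that every equivalence between natural products has the form
\begin{equation}\label{E:GR}
T=e^X,\qquad X=\sum_{r\geq1}\nu^rX_r,\qquad\ord X_r\leq r+1.
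\end{equation}
Such operators are oscillatory.

Fix a formal volume form $\mu$, and denote by $A^t$ the transpose of an operator $A$, acting on forms of top degree. Put $\mu_g:=L_g^t\mu$, so that $\int h\,\mu_g=\int g\star h\,\mu$ for compactly supported $h$. The mappings $g\mapsto L^t_g\mu$ and $g\mapsto R_g^t\mu$ are invertible, since both have the leading term $g\mapsto g\mu$.

{\it The formal Berezin transform $I$ and the modular automorphism $\vartheta$ of the pair $(\star,\mu)$ are defined by the conditions}
\[
\mu_{If}=f\mu,\qquad\int f\star h\,\mu=\int h\star\vartheta f\,\mu.
\]
Thus $I1=1$, and $\mu$ is a trace density exactly when $\vartheta=1$. By associativity,
\begin{equation}\label{E:bimod}
L_f^t\mu_g=\mu_{g\star f},\qquad R^t_{\vartheta f}\mu_g=\mu_{f\star g}.
\end{equation}
Up to inversion and passage to the opposite product, these operators were introduced in \cite{Inv}. It is proved there, in Section 3, that $I$ has the form (\ref{E:GR}) if $\star$ is natural.

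Suppose that $\star$ is of the anti-Wick type, so that $L_a=a$ and $R_b=b$ for holomorphic $a$ and antiholomorphic $b$, and that $\mu$ is a trace density. Then $\int b\star a\star h\,\mu=\int a\star h\star b\,\mu=\int abh\,\mu$. Hence $I(ab)=b\star a$, and $I$ is the formal Berezin transform used in \cite{FOI}.

If $(M,\omega)$ is symplectic of dimension $2m$, we use the following facts from \cite{GR99} and \cite{Tr}. On a contractible open set any two star products are equivalent. On such a set a star product has a $\nu$-derivation, that is, a derivation $\delta=d/d\nu+A$ with $A$ a formal differential operator, and two $\nu$-derivations differ by an inner derivation $L_f-R_f$. There is a unique trace density $\mu$ with the leading term $\omega^m/(m!(2\pi\nu)^m)$ such that $\frac d{d\nu}\int f\mu=\int\delta f\,\mu$ for local $\nu$-derivations and compactly supported $f$. It is called canonical. By this uniqueness, the canonical densities of equivalent products are related by $T^t\mu_2=\mu_1$.

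\section{Formal oscillatory integrals $K^{(l)}$}

Let $\star$ be any star product on a Poisson manifold $M$ and $\mu$ be any formal volume form. Define $K^{(l)}$ by (\ref{E:K}). If $\star$ is natural, set
\[
D_l:=\prod_{\zeta^{l+1}=1,\ \zeta\neq1}\det(\kappa-\zeta\kappa^t).
\]
Let $E$ be the $l\times l$ matrix with $E_{ij}=1$ for $i\leq j$ and $E_{ij}=0$ for $i>j$.

\begin{proposition}\label{P:det}
If $\star$ is natural, then $K^{(l)}$ is oscillatory, with
\begin{equation}\label{E:Sigma}
\Sigma=E\otimes\kappa+E^t\otimes\kappa^t\quad\mbox{and}\quad\det\Sigma=D_l.
\end{equation}
\end{proposition}
\begin{proof}
The operator $K^{(l)}$ is oscillatory by Lemma \ref{L:comp}. Since
\[
I^{-1}f=\mu_f/\mu=f-\nu e^{-\chi}\p_b\big(e^\chi\kappa^{ab}\p_af\big)+O(\nu^2),
\]
the coefficient of $I$ at $\nu$ has the second order symbol $\kappa(\xi,\xi)$. The quadratic part of $Y_1$ is therefore $\sum_{i\leq j}\kappa(\xi_i,\xi_j)$, which gives the formula for $\Sigma$. As $\det E=1$,
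\[
\det\Sigma=\det\big(1\otimes\kappa+E^{-1}E^t\otimes\kappa^t\big).
\]
The matrix $-E^{-1}E^t$ has ones on the superdiagonal, the last row $(-1,\ldots,-1)$, and zeros elsewhere. It is the companion matrix of $1+t+\ldots+t^l$. Diagonalizing it, we get $\det\Sigma=D_l$.
\end{proof}

\begin{theorem}\label{T:crit}
If $\star$ is natural and $l\geq1$, then $K^{(l)}$ is a FOI at a point $p$ if and only if $D_l(p)\neq0$. If $\star$ is arbitrary and $l\geq2$, then $K^{(l)}$ is a FOI at every point if and only if $\star$ is natural and $D_l$ vanishes nowhere.
\end{theorem}
\begin{proof}
The first statement follows from Proposition \ref{P:det} and the characterization of FOIs in \cite{Osc}. Suppose that $l\geq2$ and $K^{(l)}$ is a FOI at every point. Then it is oscillatory. Setting some arguments equal to $1$, we see that $I=K^{(1)}$ and $K^{(2)}$ are oscillatory. By Lemma \ref{L:comp}, so is $f\star g=K^{(2)}(I^{-1}f,I^{-1}g)$. Hence $\star$ is natural, and the first statement applies.
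\end{proof}

{\it Remark.} For the $t$-ordered product on $\R^2$, with $\kappa^{12}=\sqrt{-1}\,t$, $\kappa^{21}=\sqrt{-1}\,(t-1)$, and $t\in\C$, one has $D_l=(t^{l+1}-(t-1)^{l+1})^2$. So the condition can fail for any given $l$. On a symplectic manifold the polynomial $\det(\kappa-\zeta\kappa^t)$ in $\zeta$ is nonzero at $\zeta=1$. Therefore $D_l(p)\neq0$ whenever $l+1$ is a sufficiently large prime, and every $K^{(l)}$ is obtained from a FOI of the same family by setting some arguments equal to $1$.

For an operator $A$ on $M$, we denote by $A^{(i)}$ its action in the variable $x_i$.

\begin{theorem}\label{T:exch}
Let $\star$ be natural and $D_l(p)\neq0$. The kernel $W=e^G$ of $K^{(l)}$ at $p$ satisfies for all $f\in\F$ the equations
\begin{equation}\label{E:exch}
L_f^{(i)}W=R^{(i+1)}_{\vartheta f}W\quad(0\leq i<l),\qquad L_f^{(l)}W=R_f^{(0)}W.
\end{equation}
The solutions of (\ref{E:exch}) in $\K e^{Q/\nu}$ are exactly the elements $R_Z^{(0)}W$, where $Z$ is central in $(\K,\star)$, and $W$ is the only one with $\int W\mu^{\otimes l}=1$. If $\mu$ is a trace density, then $W$ is invariant under the cyclic permutations of $x_0,\ldots,x_l$.
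\end{theorem}
\begin{proof}
By Lemma \ref{L:uniq}, an element $W'\in\K e^{Q/\nu}$ is determined by the mapping
\[
B(g_1,\ldots,g_l)=\int W'\,\mu_{g_1}\otimes\ldots\otimes\mu_{g_l},\qquad g_i\in\F.
\]
Since $\mu_{If}=f\mu$, the kernel $W$ is characterized by
\begin{equation}\label{E:prod}
\int W\,\mu_{g_1}\otimes\ldots\otimes\mu_{g_l}=g_1\star\ldots\star g_l.
\end{equation}
Integrating by parts and using (\ref{E:bimod}), we see that $W'$ satisfies (\ref{E:exch}) if and only if
\begin{align*}
f\star B(g_1,\ldots,g_l)&=B(f\star g_1,\ldots,g_l),\\
B(\ldots,g_i\star f,g_{i+1},\ldots)&=B(\ldots,g_i,f\star g_{i+1},\ldots),\\
B(g_1,\ldots,g_l\star f)&=B(g_1,\ldots,g_l)\star f.
\end{align*}
The first two lines say that $B(g_1,\ldots,g_l)=g_1\star\ldots\star g_l\star Z$, where $Z=B(1,\ldots,1)=\int W'\mu^{\otimes l}$. In other words, $W'=R_Z^{(0)}W$. The third line then says that $Z$ is central. This proves all claims except the last.

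Take $f=x^a$ in (\ref{E:exch}). The components of degree one give
\begin{equation}\label{E:lin}
x_i+\kappa\frac{\p Q}{\p x_i}=x_{i+1}+\kappa^t\frac{\p Q}{\p x_{i+1}},
\end{equation}
where $\kappa=\kappa(p)$ and the indices are taken modulo $l+1$. The discrete Fourier transform splits the linear mapping
\begin{equation}\label{E:circ}
(\xi_i)_{i=0}^l\mapsto(\kappa\xi_i-\kappa^t\xi_{i+1})_{i=0}^l
\end{equation}
into the blocks $\kappa-\zeta\kappa^t$ with $\zeta^{l+1}=1$. Thus (\ref{E:circ}) is injective on the subspace $\sum\xi_i=0$, and $Q$ is the only translation invariant quadratic form satisfying (\ref{E:lin}). In particular, $Q$ is invariant under the cyclic shift $\tau$.

If $\vartheta=1$, then $\tau W$ is a solution of (\ref{E:exch}) in $\K e^{Q/\nu}$ with the same lowest component as $W$. Hence $\tau W=R_Z^{(0)}W$, where $Z$ is central and $Z-1$ has positive filtration degree. Equations (\ref{E:exch}) extend by continuity to $f\in\K$. Since $L_Z=R_Z$, they show that $R_Z^{(i)}W$ does not depend on $i$. Therefore $W=\tau^{l+1}W=(R_Z^{(0)})^{l+1}W$. Integrating, we get $Z^{\star(l+1)}=1$, whence $Z=1$.
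\end{proof}

\section{The kernels on a symplectic manifold}

From now on $M$ is symplectic of dimension $2m$ and $\mu$ is the canonical trace density. In this section $\star$ is natural and $D_l(p)\neq0$.

\begin{proposition}\label{P:rank}
Every solution $W'\in\hat\K$ of (\ref{E:exch}) equals $c(\nu)W$ for some $c(\nu)\in\C((\nu))$.
\end{proposition}
\begin{proof}
Write the lowest homogeneous component of $W'$ as $we^{Q/\nu}$ with $w\in\hat\K$. From (\ref{E:exch}) with $f=x^a$ and from (\ref{E:lin}) we get
\[
\kappa\frac{\p w}{\p x_i}=\kappa^t\frac{\p w}{\p x_{i+1}}\quad\mbox{for all }i.
\]
The block $\kappa-\kappa^t$ is now invertible as well, so (\ref{E:circ}) is bijective and $w$ is a constant times a power of $\nu$. Subtracting a multiple of $W$, we raise the filtration degree of $W'$. Repeating this step gives $c(\nu)$.
\end{proof}

Equations (\ref{E:exch}) and the formal integral at $x_0=p$ have a coordinate-free meaning. By Proposition \ref{P:rank}, $W$ is therefore independent of the coordinates, up to the choice of sign.

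Take Darboux coordinates centered at $p$, and evaluate $D_l(p)$ in them. Consider the product with constant coefficients
\[
(f\circ g)(x)=\exp\Big(\nu\kappa^{ab}(p)\frac{\p^2}{\p y^a\p z^b}\Big)f(y)g(z)\Big|_{y=z=x}.
\]

\begin{theorem}\label{T:sympl}
Let $T$ be any equivalence from $\circ$ to $\star$ near $p$, and let $Q$ be given by (\ref{E:Q}) and (\ref{E:Sigma}). The kernel of $K^{(l)}$ at $p$ is
\begin{equation}\label{E:closed}
W=D_l(p)^{-1/2}\;T^{\otimes(l+1)}e^{Q/\nu}.
\end{equation}
For any local $\nu$-derivation $d/d\nu+A$ of $\star$, it is the only element of $\hat\K$ with the following properties:
\begin{enumerate}
\item[(i)] $L_f^{(i)}W=R_f^{(i+1)}W$ for all $f\in\F$ and all $i$ modulo $l+1$;
\item[(ii)] $dW/d\nu+(A^{(0)}+\ldots+A^{(l)})W=0$;
\item[(iii)] $W(p,\ldots,p)=D_l(p)^{-1/2}+O(\nu)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The product $\circ$ has the $\nu$-derivation $\delta_\circ=\frac d{d\nu}+\frac1{2\nu}x^a\p_a$, the canonical trace density $\mu^\circ=(2\pi\nu)^{-m}dx$, and the Berezin transform $\exp(\nu\kappa^{ab}(p)\p_a\p_b)$. For its operator $K^{(l)}$ we thus have $Y=\frac\nu2\Sigma(\xi,\xi)$, and by (\ref{E:W}) the kernel is $W_\circ=D_l(p)^{-1/2}e^{Q/\nu}$.

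Write $T=e^X$ as in (\ref{E:GR}). The first order terms of $\circ$ and $\star$ agree at $p$, so the second order symbol of $X_1$ vanishes at $p$. Hence $X\in\nu^{-1}\Nc$ has positive filtration degree, and $T^{\otimes(l+1)}W_\circ$ is a well defined element of $\K e^{Q/\nu}$. From $T^t\mu=\mu^\circ$ we get $T^t\mu_{Tg}=\mu^\circ_g$. Therefore
\begin{align*}
\int\big(T^{\otimes(l+1)}W_\circ\big)\,\mu_{Tg_1}\otimes\ldots\otimes\mu_{Tg_l}
&=T\int W_\circ\,\mu^\circ_{g_1}\otimes\ldots\otimes\mu^\circ_{g_l}\\
&=T(g_1\circ\ldots\circ g_l)=Tg_1\star\ldots\star Tg_l.
\end{align*}
Comparison with (\ref{E:prod}) proves (\ref{E:closed}).

Property (i) is (\ref{E:exch}), and (iii) follows from (\ref{E:closed}). As $W_\circ$ is homogeneous of degree zero, it satisfies (ii) for $\delta_\circ$. Hence $W$ satisfies (ii) for $T\delta_\circ T^{-1}$. Passing to another $\nu$-derivation adds $\sum_i(L_f^{(i)}-R_f^{(i)})W$, which is zero by (i). Finally, any element with property (i) is $c(\nu)W$ by Proposition \ref{P:rank}. Then (ii) gives $dc/d\nu=0$, and (iii) gives $c=1$.
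\end{proof}

As a first application we recover \cite[Theorem 8.1]{FOI}. Let $\star$ be of the anti-Wick type. It is natural, and by \cite{Sep} it has a local potential $\Phi=\nu^{-1}\Phi_{-1}+\Phi_0+\ldots$ such that
\[
L_{\p\Phi/\p z}=\frac{\p}{\p z}+\frac{\p\Phi}{\p z},\qquad R_{\p\Phi/\p\bar z}=\frac{\p}{\p\bar z}+\frac{\p\Phi}{\p\bar z}.
\]
By \cite{Coh}, the operator $d/d\nu+\Phi'-L_{\Phi'}$, where $\Phi'=d\Phi/d\nu$, is a $\nu$-derivation.

\begin{corollary}\label{C:Wick}
For a product of the anti-Wick type, $D_l=1$ for all $l$. With $\sqrt{D_l}=1$, the kernel of $K^{(l)}$ is $e^G$, where
\begin{equation}\label{E:Calabi}
G=\sum_{i\bmod(l+1)}\big(\Phi(z_i,\bar z_{i+1})-\Phi(z_i,\bar z_i)\big).
\end{equation}
\end{corollary}
\begin{proof}
In a complex frame $\kappa$ has a single nonzero block, which is off-diagonal. So in Darboux coordinates $\det(\kappa-\zeta\kappa^t)=\zeta^m\det(\kappa-\kappa^t)=(-\zeta)^m$, and $D_l=1$.

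After subtracting affine terms we may assume that $\Phi$ is a phase. Since left and right multiplications commute, $e^\Phi L_fe^{-\Phi}$ commutes with $\bar z$ and $\p/\p\bar z$, and thus involves only $z$ and $\p/\p z$. Similarly, $e^\Phi R_fe^{-\Phi}$ involves only $\bar z$ and $\p/\p\bar z$. Both operators send $e^\Phi$ to $fe^\Phi$. Hence the function (\ref{E:Calabi}) satisfies
\[
L_f^{(i)}e^G=f(z_i,\bar z_{i+1})\,e^G=R_f^{(i+1)}e^G.
\]
This is (i). Taking $f=\Phi'$ gives (ii), and (iii) is clear.
\end{proof}

\section{The kernels of Fedosov star products}\label{S:Fed}

We recall Fedosov's construction \cite[Chapter 5]{F}. Let $\kappa$ be $\sqrt{-1}/2$ times the Poisson tensor. The Weyl bundle $\A$ has the fibers $\C[[y,\nu]]$, $y\in T_xM$, with the Moyal product $\circ$ defined by $\kappa$. We give $y$ degree one and put $\sigma(a)=a|_{y=0}$ and $\bar a(y)=a(-y)$.

An Abelian connection is a flat connection on $\A$ which in Darboux coordinates has the form
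\[
\nabla=d+[\gamma,\cdot]_\circ,\qquad\gamma=\gamma_adx^a,\qquad\gamma_a=\lambda_a+\gamma_a',\qquad\sigma(\gamma)=0.
\]
Here $\nu\lambda_a$ is the linear form in $y$ such that $[\lambda_a,\cdot]_\circ=-\p/\p y^a$, and $\gamma'_a$ is a section of $\nu^{-1}\A$ of nonnegative filtration degree. Its Weyl curvature $\Omega=d\gamma+\gamma\circ\gamma=\nu^{-1}\Omega_{-1}+\Omega_0+\ldots$ is a closed scalar two-form on $M$, where $\Omega_{-1}$ is a fixed nonzero multiple of $\omega$. Every formal function $f$ equals $\sigma(\hat f)$ for a unique flat section $\hat f$.

{\it A Fedosov star product is the product $f\star g=\sigma(\hat f\circ\hat g)$ defined by some Abelian connection.}

Every closed form with the leading term $\nu^{-1}\Omega_{-1}$ is the Weyl curvature of an Abelian connection \cite{F}, and every star product on $M$ is equivalent to a Fedosov star product \cite{BCG}.

Fedosov star products are natural. Indeed, flatness gives the recursion
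\[
y^a\frac{\p\hat f}{\p y^a}=y^a\frac{\p\hat f}{\p x^a}+y^a[\gamma'_a,\hat f]_\circ.
\]
On monomials $\nu^jy^\alpha$ the first term on the right raises $j+|\alpha|$ by one, and the second does not lower it. So the coefficient of $\hat f$ at $\nu^jy^\alpha$ involves derivatives of $f$ of order at most $j+|\alpha|$, which implies naturality. The tensor of $C_1$ is $\kappa$. Since $\kappa-\zeta\kappa^t=(1+\zeta)\kappa$, we have $D_l=0$ for odd $l$ and $D_l=4^{-ml}$ for even $l$. We choose $\sqrt{D_l}=2^{-ml}$.

In Darboux coordinates centered at $p$, let $V(x,x')$ be the value at $t=1$ of the solution of
\[
\frac{dV}{dt}=-(x-x')^a\,\gamma_a\big(x'+t(x-x')\big)\circ V,\qquad V|_{t=0}=1.
\]
It is a power series in $x,x'$ with coefficients in $\A_p[\nu^{-1}]$. Put $V_{ij}=V(x_i,x_j)$, and let $[x_0,\ldots,x_l]$ be the sum of the oriented affine triangles $[x_0,x_i,x_{i+1}]$, $0<i<l$.

\begin{theorem}\label{T:Fed}
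For a Fedosov star product, $K^{(l)}$ is a FOI if and only if $l$ is even. In that case its kernel is
\begin{equation}\label{E:Wilson}
W=2^{ml}\exp\Big(-\int_{[x_0,\ldots,x_l]}\Omega\Big)\,
\sigma\big(V_{01}\circ\bar V_{12}\circ V_{23}\circ\ldots\circ\bar V_{l-1,l}\circ V_{l0}\big),
\end{equation}
where every second factor is barred.
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{T:crit}. Let $l$ be even. Let $\eta=\eta_adx^a$ be the primitive of $\Omega$ with $x^a\eta_a=0$. The form $\gamma-\eta$ has zero curvature, so there is a unique power series $U(x)$ with coefficients in $\A_p[\nu^{-1}]$ such that
\[
dU=-(\gamma-\eta)\circ U,\qquad U(0)=1.
\]
We omit the sign $\circ$ below. The equation $x^a\p_aU=-x^a\gamma_aU$ shows that $U=\exp(-x^a\lambda_a)$ modulo terms of positive degree in $(x,y,\nu)$. The jets of flat sections are the series $UaU^{-1}$ with $a\in\A_p$. Thus
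\begin{equation}\label{E:Theta}
\Theta a:=\sigma(UaU^{-1})=a(x)+\mbox{terms of higher degree}
\end{equation}
defines an isomorphism of $\A_p$ onto $(\F,\star)$.

Adjoin to $\A_p[\nu^{-1}]$ an element $\varepsilon$ with $\varepsilon^2=1$ and $\varepsilon a\varepsilon=\bar a$. The skew symmetry of $\kappa$ gives $\sigma(ab)=\sigma(b\bar a)$, so $\tr(a+b\varepsilon):=\sigma(b)$ is a trace on the extended algebra. Put $\Delta(x)=U(x)^{-1}\varepsilon U(x)$. Then $\Theta a=\tr(a\Delta(x))$. Consider
\[
W'=\tr\big(\Delta(x_0)\ldots\Delta(x_l)\big)\in\hat\K.
\]
We check the conditions of Theorem \ref{T:sympl} for $2^{ml}W'$.

As a function of $x_i$, the series $W'$ is $\Theta b_i$, where $b_i=\Delta(x_{i+1})\ldots\Delta(x_{i-1})$ is the cyclically ordered product of the other factors. Since $l$ is even, the Taylor coefficients of $b_i$ lie in $\A_p[\nu^{-1}]$. For $f=\Theta a$ we get
\[
L_f^{(i)}W'=\tr\big(\ldots\Delta(x_i)\,a\,\Delta(x_{i+1})\ldots\big)=R_f^{(i+1)}W',
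\]
which is (i).

Let $\delta=d/d\nu+A$ be a $\nu$-derivation of $\star$, and put $\delta'=\Theta^{-1}\delta\Theta$. Continuous $\nu$-linear derivations of $\A_p[\nu^{-1}]$ are inner, so $\delta'=\delta_\circ+\ad b$ for some $b$, where $\delta_\circ=\frac d{d\nu}+\frac1{2\nu}y^a\frac\p{\p y^a}$. Extend $\delta'$ to the larger algebra by the same formula, with $\delta_\circ\varepsilon=0$. Then $\tr\delta'=\frac d{d\nu}\tr$, and the identity $\delta\tr(a\Delta)=\tr((\delta'a)\Delta)$ becomes
\[
A\tr(a\Delta)=-\tr(a\,\delta'\Delta).
\]
Applying this with $a=b_i$ and summing over $i$, we get $\sum_iA^{(i)}W'=-dW'/d\nu$, which is (ii). Finally, $W'(p,\ldots,p)=\tr\varepsilon=1$. Hence
\begin{equation}\label{E:trace}
W=2^{ml}\tr\big(\Delta(x_0)\ldots\Delta(x_l)\big).
\end{equation}
The differential equations for $U$ and $V$ show that
\[
U(x_i)U(x_{i+1})^{-1}=\exp\Big(-\int_{x_i}^{x_{i+1}}\eta\Big)V_{i,i+1}.
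\]
We substitute this into (\ref{E:trace}), using the cyclicity of the trace. By Stokes' formula the scalar factors give the exponential in (\ref{E:Wilson}), and $\tr(\varepsilon V_{01}\varepsilon V_{12}\ldots\varepsilon V_{l0})$ is the remaining factor.
\end{proof}

\begin{corollary}\label{C:jet}
For a Fedosov star product and $l=2$, the function $G$ equals $m\log4$ when two of its arguments coincide, and
\[
G=m\log4-2\,\Omega_{x_0}(u_1,u_2)+O(|u|^3).
\]
In particular, the star product determines the form $\Omega$ itself.
\end{corollary}
\begin{proof}
The first claim follows from (\ref{E:trace}), since $\Delta^2=1$ and $\tr\Delta=1$. So the only nonconstant terms of order at most two in $u$ are $u_1^au_2^b\tr(\Delta\,\p_a\Delta\,\p_b\Delta)(x_0)$. We have $\p_a\Delta=2U^{-1}\gamma_a^-\varepsilon U$, where $\gamma^-_a$ is the part of $\gamma_a$ odd in $y$. Hence this trace equals
\[
-4\sigma(\gamma_a^-\gamma_b^-)=-2\sigma([\gamma_a,\gamma_b])=-2\Omega(\p_a,\p_b).\qedhere
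\]
\end{proof}

{\it Remark.} This also gives the kernel of the Fedosov product itself, whose study was proposed in \cite{Alg}. The operator $I=K^{(2)}(\cdot,1)$ is symmetric with respect to $\mu$, and $\log I$ has positive filtration degree because $\kappa(\xi,\xi)=0$. Integrating by parts, we see that for even $l$ the kernel of $f_1\star\ldots\star f_l$ is $\big(1\otimes(I^{-1})^{\otimes l}\big)W$.

\section{A classification of Fedosov star products}

In this section $l=2$. Let $T=e^X\neq1$ be an equivalence from $\star_1$ to $\star_2$, where both products are natural with skew symmetric $\kappa$. Then $\ord X_1\leq1$ in (\ref{E:GR}).

{\it The weight of $T$ is the least of the numbers $2r-\ord X_r$ with $X_r\neq0$. If it equals $k$, the leading symbol of $T$ is $P=\sum_r\nu^rP_r$, where $P_r$ is the symbol of order $2r-k$ of $X_r$.}

We have $k\geq1$. The sum is finite, because $2r-k\leq r+1$. Thus $P$ is a nonzero fiberwise polynomial on $T^*M$ of the same parity as $k$, and $P(0)=0$ since $T1=1$. If $T$ and $T'$ have the same weight and leading symbol, then $TT'^{-1}$ equals $1$ or has a larger weight.

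By Corollary \ref{C:jet}, $Q=-2\Omega_{-1}(u_1,u_2)$. This function is affine in each $x_i$, and $\nu^{-1}\p Q/\p x_i=(x_{i+1}-x_{i+2})^\flat$, where $v^\flat:=-2\nu^{-1}\Omega_{-1}(\cdot,v)$. The jet of $X$ at $p$ is $P(p,\p)$ modulo terms of degree greater than $k$. Formula (\ref{E:closed}) shows that the kernels of the two products are related by $e^{G_2}=T^{\otimes3}e^{G_1}$. Therefore
\begin{equation}\label{E:var}
G_2-G_1\equiv P\big((x_1-x_2)^\flat\big)+P\big((x_2-x_0)^\flat\big)+P\big((x_0-x_1)^\flat\big)
\end{equation}
modulo terms of degree greater than $k$. The right-hand side is homogeneous of degree $k$.

\begin{lemma}\label{L:gauge}
Let $\star_1$ be a Fedosov star product and $k\geq1$ be odd. Let $P=\sum\nu^rP_r\neq0$, where $P_r$ is a fiberwise homogeneous polynomial on $T^*M$ of degree $2r-k$ and $1\leq2r-k\leq r+1$. Then there is an equivalence of weight $k$ with leading symbol $P$ from $\star_1$ to a Fedosov star product $\star_2$. Their connection forms differ by terms of degree at least $k-1$, and their Weyl curvatures differ by an exact form.
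\end{lemma}
\begin{proof}
Define a section $h$ by $2h(\nu\kappa\xi)=P(\xi)$. It lies in $\nu^{-1}\A$, is odd in $y$, and is homogeneous of degree $k$. For every section $a$ of $\A$,
\[
\sigma([h,a]_\circ)=2\sigma(h\circ a)=P(\p_y)a\big|_{y=0}=O(\nu).
\]
The connection $e^{\ad h}\nabla e^{-\ad h}$ is Abelian. The gauge transformation adds to $\gamma$ a global one-form with values in $\nu^{-1}\A$ of filtration degree at least $k-1$ and preserves the curvature. Restoring the condition $\sigma(\gamma)=0$ then changes the curvature by an exact form. The operator $Tf=\sigma(e^{\ad h}\hat f)$ is an equivalence from $\star_1$ to the product of the new connection. By (\ref{E:Theta}), its jet at each point $p$ is $1+P(p,\p)$ modulo terms of degree greater than $k$.
\end{proof}

If the lemma is applied infinitely many times with weights tending to infinity, the connections converge in the filtration to an Abelian connection. The composed equivalences converge $\nu$-adically to an equivalence onto its star product.

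\begin{theorem}\label{T:char}
A star product on a symplectic manifold is a Fedosov star product if and only if, at every point $p$, the operator $K^{(2)}$ is a FOI and the full jet of $G(p,p,x)$ does not depend on $x$.
\end{theorem}
\begin{proof}
The conditions are necessary by Theorem \ref{T:Fed} and Corollary \ref{C:jet}. Suppose that they hold for $\star$. By Theorem \ref{T:crit}, $\star$ is natural. Since $Q=0$ for $u_1=0$, the lower right block of $\Sigma^{-1}$ is zero. Its upper right block is then invertible, and the equality $\Sigma\Sigma^{-1}=1$ forces the upper left block $\kappa+\kappa^t$ of $\Sigma$ to vanish.

Take an equivalence $T$ from a Fedosov product $\star_1$ to $\star$. Suppose that $T\neq1$, with weight $k$ and leading symbol $P$. If $k$ were even, (\ref{E:var}) at $(p,p,x)$ would show that $2P(x^\flat)$ does not depend on $x$. Then $P=0$, a contradiction. So $k$ is odd. Lemma \ref{L:gauge} gives an equivalence $T'$ from $\star_1$ to a Fedosov product $\star_2$ such that the equivalence $TT'^{-1}$ from $\star_2$ to $\star$ is trivial or has a larger weight. Repeating this step, we obtain in the limit an Abelian connection whose star product is $\star$.
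\end{proof}

Fix an auxiliary linear connection on $M$. For a Fedosov star product let $\phi(p,v)$ be the part of $G(p,\exp_pv,\exp_p(-v))$ that is odd in $v\in T_pM$. Its coefficients are smooth in $p$ by (\ref{E:W}), and it has no linear term by Corollary \ref{C:jet}. Thus
\begin{equation}\label{E:phi}
\phi=\sum_{s\geq-1}\ \sum_{j=3,5,7,\ldots}\nu^s\phi_{s,j},\qquad\phi_{s,j}\in\Gamma(S^jT^*M).
\end{equation}

\begin{theorem}\label{T:class}
The mapping $\star\mapsto(\Omega,\phi)$ is a bijection from the set of Fedosov star products on $M$ onto the set of all pairs consisting of a closed formal two-form with the leading term $\nu^{-1}\Omega_{-1}$ and a series (\ref{E:phi}).
\end{theorem}
\begin{proof}
The series $\phi$ has only components of odd degree, while $\Omega_{r-1}$ is read off from the component of $G$ of degree $2r$. Let $T\neq1$ be an equivalence between Fedosov products. As in the previous proof, its weight is odd, $k=2r-1$. By (\ref{E:var}), $T$ does not change $\Omega_s$ for $s<r-1$, nor the components of $\phi$ of degree less than $k$. We need two further observations.

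(a) By (\ref{E:var}), the component of $\phi$ of degree $k$ changes by $P(2v^\flat)-2P(v^\flat)$. Here the part of $P$ of fiber degree $j$ is multiplied by $2^j-2$. Hence this change is zero exactly when $P$ is linear, and any prescribed change is produced by some $P$ allowed in Lemma \ref{L:gauge}.

(b) If $P=\nu^rw$ for a vector field $w$, then $\Omega_{r-1}$ changes by the Lie derivative $\mathbb L_w\Omega_{-1}=d\iota_w\Omega_{-1}$. Indeed, write $T=T'\exp(\nu^rw)$, where $T'$ is trivial or has weight at least $2r$. The diagonal action of $\exp(\nu^rw)$ replaces $\Omega$ with $\exp(\nu^r\mathbb L_w)\Omega$ in the expansion of Corollary \ref{C:jet}. By (\ref{E:var}) with an even symbol, the further change of $G$ in degree $2r$ caused by $T'$ is symmetric in $x_1$ and $x_2$. It does not contribute to the skew symmetric term $\Omega_{r-1}(u_1,u_2)$.

To prove surjectivity, start with a Fedosov product with the given Weyl curvature. For $r=1,2,\ldots$ apply Lemma \ref{L:gauge} with $k=2r-1$ at most twice. First use (a) to give the component of $\phi$ of degree $k$ its prescribed value. The current form $\Omega_{r-1}$ differs from the prescribed one by an exact form, so we can then use (b) to correct it. By (a), this does not disturb the first step. The limiting Fedosov product has the prescribed data by (\ref{E:var}).

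Injectivity can be checked on a contractible open set. Let $T\neq1$ be an equivalence between two Fedosov products with the same data. By (a) and (b), its leading symbol is $\nu^rw$, where $w$ preserves $\omega$. So $w=\sqrt{-1}\{H,\cdot\}$ for a function $H$. By naturality, the automorphism $\exp\big(\nu^{r-1}(L_H-R_H)\big)$ of the first product has the same weight and leading symbol as $T$. Composing $T$ with its inverse, we get an equivalence between the same two products which is trivial or has a larger weight. An equivalence of weight $k$ is the identity modulo $\nu^{\lceil k/2\rceil}$. Since we can repeat this step indefinitely, the two products coincide.
\end{proof}

\end{document}
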